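\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Capa}{\operatorname{Cap}}

\title{Capacitary differentiability of Riesz potentials\\
and the minimum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cuf\'{\i} and Verdera proved that the Newtonian potential of a finite
Borel measure in $\Rd$, $d\ge3$, is differentiable in the capacity
sense outside a set of zero $C^1$ harmonic capacity. Their proof rests
on deep theorems about singular integrals with non-doubling measures.
We give a proof that quotes no result on singular integrals. For
positive measures the theorem follows in a few lines from the minimum
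principle. For signed measures we add two envelope constructions and
one estimate, obtained by integration by parts and the spectral
theorem.
\end{abstract}

\section{Introduction}

Since the work of Calder\'on and Zygmund \cite{CZ}, the usual way to
differentiate a potential has been to prove first that a singular
integral converges. Cuf\'{\i} and Verdera \cite{CV} followed this route,
with a non-doubling underlying measure, and found a sharp bound for the
set where a Newtonian potential fails to be differentiable. Related
results are in \cite{V} and \cite{CPV}. Our purpose is to show that the
main theorem of \cite{CV} is within reach of classical potential theory.
We begin with its statement.

Let $d\ge3$ and let $N(x)=c_d|x|^{2-d}$, where $c_d>0$ is chosen so that
$-\Delta N=\delta_0$. This normalization has no effect on the results.
The Riesz potential of a finite signed Borel measure $\mu$ is
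\[
u(x)=P\mu(x)=\int N(x-y)\,d\mu(y).
\]
It has a finite value wherever $P|\mu|<\infty$, hence outside a set of
zero Newtonian capacity $\Capa$. If a Borel function $F$ is defined and
finite at $a$, and near $a$ outside a set of zero capacity, we write
\[
[F]_a=\limsup_{r\to0}\ \frac{\sup_{t>0}\,t\,
\Capa\{x\in B(a,r):|F(x)-F(a)|>t|x-a|\}}{\Capa B(a,r)}.
\]
For $p\in\Rd$ let $\ell_p(x)=p\cdot x$.

\begin{defi}[\cite{CV}]
The function $u$ is differentiable in the capacity sense at $a$ if
$[u-\ell_p]_a=0$ for some $p\in\Rd$.
\end{defi}

Exceptional sets are measured as follows. Call a distribution $T$
admissible for the compact set $E$ if its support lies in $E$ and
$T*x/|x|^d$ is a continuous vector field on $\Rd$ of length at most $1$.
The $C^1$ harmonic capacity $\kappa^c(E)$ is the supremum of
$|\langle T,1\rangle|$ over admissible $T$. An arbitrary set has zero
$\kappa^c$ capacity when all its compact subsets do.

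\begin{theorem}[{\cite[Theorem 2]{CV}}]\label{main}
Let $\mu$ be a finite signed Borel measure in $\Rd$, $d\ge3$. The set of
points at which $P\mu$ is not differentiable in the capacity sense has
zero $\kappa^c$ capacity.
\end{theorem}

Equivalently, every compact set $E$ with $\kappa^c(E)>0$ contains a point
of differentiability. In \cite{CV} such a point is found in three stages.
First, differentiability is characterized in terms of densities and
principal values. Next, a theorem of Ruiz de Villa and Tolsa \cite{RT}
supplies a measure on $E$ of zero $(d-1)$-dimensional density for which
the Riesz transform is bounded on $L^2$. This is the deepest ingredient,
and it builds on the $Tb$ theorems and the induction on scales of
\cite{T} and \cite{Vo}. Finally, the principal values exist by a theorem
of Mattila and Verdera \cite{MV} and the non-doubling weak type estimates
for maximal singular integrals \cite{NTV2}. The later paper \cite{CPV},
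on Lebesgue points of $\nabla u$, also relies on \cite{RT} and \cite{MV}.

None of these results is used here. The potential $h$ of an admissible
distribution is of class $C^1$ and harmonic off $E$. If $\mu$ is positive
and $\lambda$ is large, then $u-\lambda h$ has a negative minimum, which
must be attained on $E$. At that point a $C^1$ function touches $u$ from
below, and for a superharmonic function this forces differentiability in
the capacity sense. That is the whole proof for positive measures.

For a signed measure one needs a point that serves $\mu^+$ and $\mu^-$
simultaneously. We do not appeal to the semiadditivity of $\kappa^c$,
since that would bring \cite{RT} back. Instead we observe that the least
superharmonic majorant of $h$ is the $C^1$ potential of a positive
measure $m$ on $E$, and we prove differentiability $m$-almost everywhere.
The first observation shows, incidentally, that $\kappa^c(E)$ is
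unchanged if only positive measures are allowed in its definition.

The tools have a history. Touching from below is the basic device in the
theory of viscosity solutions. That the least superharmonic majorant of a
$C^1$ obstacle is $C^1$ is a result of Caffarelli and Kinderlehrer
\cite{CK} (see also \cite{C}), of which we include a proof, and obstacle
problems were applied to removable sets by Kilpel\"ainen and Zhong
\cite{KZ}. Lemma \ref{T1} below is a weak special case of the
non-homogeneous $T(1)$ theorem \cite{NTV1}. We prove it directly, by
combining a Rellich identity, familiar from the study of layer potentials
\cite{Ve}, with square functions of a Markov semigroup \cite{S}. For
semigroup paraproducts and $T(1)$ theorems on doubling manifolds see
\cite{B}. Potential theory has recently displaced Calder\'on--Zygmund
techniques in other problems too: see \cite{OSS} for the weak type
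inequality for the classical Riesz transforms and \cite{MP} for caloric
capacities.

The pointwise criterion of \cite{CV} is not needed for Theorem
\ref{main}. We recover it at the end, in a form which shows that nothing
is lost by looking only for points of contact. The equivalence of (i) and
(iii) below is \cite[Theorem 1]{CV}.

\begin{theorem}\label{point}
Let $\mu$ be a positive finite Borel measure in $\Rd$, $d\ge3$, let
$u=P\mu$ and $a\in\Rd$. The following are equivalent.
\begin{enumerate}
\item[(i)] $u$ is differentiable in the capacity sense at $a$.
\item[(ii)] $u(a)<\infty$ and, for some $p\in\Rd$,
$u(x)\ge u(a)+p\cdot(x-a)-o(|x-a|)$ as $x\to a$.
\item[(iii)] As $r\to0$ one has $\mu(B(a,r))=o(r^{d-1})$, and
$\int_{|y-a|>r}\frac{a-y}{|a-y|^d}\,d\mu(y)$ converges.
\end{enumerate}
\end{theorem}

Section 2 lists the classical facts we use. Theorem \ref{main} is proved
for positive measures in section 3 and for signed measures in sections 4
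and 5. Section 6 contains the proof of Theorem \ref{point}.

The letters $C$ and $c$ stand for positive constants depending only on
$d$, and $\|\mu\|$ is the total variation of $\mu$. A subscript $\delta$
or $\eta$ indicates convolution with a standard non-negative mollifier at
that scale.

\section{Background facts}

\subsection{Superharmonic functions.}
Everything here can be found in \cite{AG}. The potential of a positive
finite measure is superharmonic, and in particular lower semicontinuous.
An infimum of superharmonic functions inherits the mean value inequality,
so it is superharmonic if it is finite and continuous. If $w$ is
superharmonic in $\Rd$, harmonic off a compact set and tends to $0$ at
infinity, then $w=P\nu$ for the positive measure $\nu=-\Delta w$, and
$w/N\to\|\nu\|$ at infinity. The potential of a bounded function with
compact support is of class $C^1$.

\subsection{Newtonian capacity.}
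For a Borel set $S$, $\Capa S$ is the supremum of $\|\tau\|$ over the
positive measures $\tau$ with compact support in $S$ and $P\tau\le1$. It
is countably subadditive, invariant under rigid motions and homogeneous
of degree $d-2$. Consequently
\begin{equation}\label{quasi}
[F_1\pm F_2]_a\le2[F_1]_a+2[F_2]_a
\qquad\text{and}\qquad[\ell_p]_a=c|p|.
\end{equation}
If $F$ is differentiable at $a$ in the ordinary sense, with gradient $p$,
then clearly $[F-\ell_p]_a=0$.

\subsection{Sets of positive \boldmath$C^1$ harmonic capacity.}
Let $T$ be admissible for $E$, with $\langle T,1\rangle\ne0$. Multiplying
by a unimodular constant and taking the real part, we may suppose that
$T$ is real and $\langle T,1\rangle>0$. Set $h=N*T$. Its gradient is a
fixed multiple of $T*x/|x|^d$, and so
\begin{equation}\label{h}
h\in C^1(\Rd),\qquad\Delta h=0\ \text{ off }E,\qquad
\lim_{x\to\infty}\frac{h(x)}{N(x)}=\langle T,1\rangle>0.
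\end{equation}
Since $\nabla h$ tends to $0$ at infinity, it is bounded and uniformly
continuous. The existence of $h$ is all we shall use about the condition
$\kappa^c(E)>0$.

\section{Proof of Theorem \ref{main} for positive measures}

For a superharmonic function, a bound from below gives a two-sided bound
in the capacity sense.

\begin{lemma}\label{cone}
Let $F$ be superharmonic in $\Rd$ and finite at $a$, and let
$\varepsilon>0$. If $F(x)\ge F(a)-\varepsilon|x-a|$ for all $x$ near $a$,
then $[F]_a\le C\varepsilon$.
\end{lemma}

\begin{proof}
For small $r$ the superharmonic function $W=F-F(a)+2\varepsilon r$ is
non-negative on $B(a,2r)$, and $|F-F(a)|\le W$ on $B(a,r)$. Let $\tau$ be
a positive measure with $P\tau\le1$, supported on a compact subset $K$ of
$B(a,r)\cap\{W>t\}$, and let $U\le1$ be its Green potential in $B(a,2r)$.
Then $W\ge tU$ on $K$, and also on $B(a,2r)\setminus K$ by the minimum
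principle. Hence
\[
2\varepsilon r=W(a)\ge t\,c_d\int\bigl(|y-a|^{2-d}-(2r)^{2-d}\bigr)\,
d\tau(y)\ge c\,t\,r^{2-d}\|\tau\|,
\]
and therefore
\[
\Capa\{x\in B(a,r):|F(x)-F(a)|>t\}\le C\varepsilon\,r^{d-1}/t,
\qquad t>0.
\]
Use this with $r_j=2^{-j}r$ and $tr_j/2$ in place of $r$ and $t$. It
shows that the points of the annulus $r_j/2\le|x-a|<r_j$ at which
$|F(x)-F(a)|>t|x-a|$ form a set of capacity at most
$C\varepsilon r_j^{d-2}/t$. Since $d\ge3$, the sum over $j\ge0$ is at
most $C\varepsilon r^{d-2}/t$.
\end{proof}

Now let $\mu$ be positive, let $u=P\mu$, and let $E$ be a compact set
with $\kappa^c(E)>0$. Take $h$ as in \eqref{h}. There is a point where
$h>0$ and $u<\infty$, so for some $\lambda>0$ the function $u-\lambda h$
takes a negative value. This function is lower semicontinuous and its
lower limit at infinity is non-negative. Hence it attains its minimum on
a non-empty compact set $M$. It is superharmonic off $E$, so if $M$ did
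not meet $E$, then $M$ would be open by the minimum principle, which is
absurd. Take $a\in M\cap E$ and put $p=\lambda\nabla h(a)$. Then
$u(a)<\infty$ and
\[
u(x)-u(a)\ge\lambda\bigl(h(x)-h(a)\bigr)=p\cdot(x-a)+o(|x-a|).
\]
Lemma \ref{cone} applies to $u-\ell_p$ for every $\varepsilon>0$. Thus
$[u-\ell_p]_a=0$.\qed

\section{Proof of Theorem \ref{main} for signed measures}

We state two lemmas, deduce the theorem from them, and then prove them.
The first replaces the distribution $T$ by a positive measure.

\begin{lemma}\label{obstacle}
Let $E$, $T$ and $h$ be as in \eqref{h}. There is a positive measure $m$
supported on $E$ with $Pm\in C^1(\Rd)$,
$\|\nabla Pm\|_\infty\le\|\nabla h\|_\infty$ and
$\|m\|\ge\langle T,1\rangle$.
\end{lemma}

The second says that the potential of a small positive measure satisfies
the hypothesis of Lemma \ref{cone} outside a set of small $m$ measure.

\begin{lemma}\label{weak}
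Let $m$ and $\rho$ be positive finite measures with compact support, and
assume that $Pm$ is Lipschitz with constant $1$. Then the set
\[
\Omega(\rho)=\{a\in\Rd:P\rho(a)>P\rho(x)+|x-a|\ \text{ for some }x\in\Rd\}
\]
is open, and
$m(\Omega(\rho))\le C\|\rho\|^{1/2}(\|\rho\|+\|m\|)^{1/2}$.
\end{lemma}

\subsection{Deduction of the theorem.}
Let $E$ be compact with $\kappa^c(E)>0$. By Lemma \ref{obstacle} it
supports a positive measure $m\ne0$ such that $v=Pm$ is of class $C^1$,
and we normalize $m$ so that $|\nabla v|\le1$. We show that $u=P\mu$ is
differentiable in the capacity sense $m$-almost everywhere, hence at some
point of $E$. We may assume that $\mu$ has compact support, because the
part of $\mu$ outside a large ball has a potential which is harmonic near
$E$.

If $\varphi\in C_c^\infty(\Rd)$, computing $\Delta(\varphi v)$ gives the
usual localization formula
\[
P(\varphi m)=\varphi v+P(2\nabla\varphi\cdot\nabla v+v\Delta\varphi).
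\]
It holds at every point, since each side is everywhere the limit of its
means over small balls. Thus $P(\varphi m)\in C^1(\Rd)$.

Write $\mu=fm+\mu_s$, with $f\in L^1(m)$ and $\mu_s$ singular with
respect to $m$. For each $n\ge1$ choose $\varphi_n\in C_c^\infty(\Rd)$
and a compact set $Z_n$ with $m(Z_n)=0$ such that
\[
\mu=\varphi_nm+\mu_s|_{Z_n}+\rho_n,\qquad\|\rho_n\|\le4^{-n}/n.
\]
By Lemma \ref{weak} the $m$ measures of the sets
$Z_n\cup\Omega(n\rho_n^+)\cup\Omega(n\rho_n^-)$ have a finite sum. So
$m$-almost every point $a$ lies outside these sets for all large $n$. Fix
such $a$ and $n$. The potential of $\varphi_nm+\mu_s|_{Z_n}$ is $C^1$
near $a$. Let $p_n$ be its gradient at $a$. The potentials $P\rho_n^\pm$
are finite at $a$, so that $P|\mu|(a)<\infty$, and they satisfy the
hypothesis of Lemma \ref{cone} with $\varepsilon=1/n$. By \eqref{quasi},
\[
[u-\ell_{p_n}]_a\le C/n\qquad\text{for all large }n.
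\]
Using \eqref{quasi} again we get $|p_n-p_k|\le C(1/n+1/k)$, so $p_n$
converges to some $p$. Finally
$[u-\ell_p]_a\le C/n+C|p_n-p|$, which tends to $0$.\qed

\subsection{The least superharmonic majorant.}

\begin{proof}[Proof of Lemma \ref{obstacle}]
Let $\mathcal F$ be the family of continuous superharmonic functions
$w\ge h$ on $\Rd$, and let $v=\inf\mathcal F$. A large multiple of
$\min(1,N)$ belongs to $\mathcal F$, so $v$ is finite and tends to $0$ at
infinity. Put $L=\|\nabla h\|_\infty$. If $w\in\mathcal F$ and $z\in\Rd$,
then $w(\cdot+z)+L|z|\in\mathcal F$. Hence $v$ is Lipschitz with constant
$L$, and therefore superharmonic. The family $\mathcal F$ is stable under
finite minima and, $h$ being harmonic off $E$, under Poisson modification
in closed balls disjoint from $E$. By Perron's theorem $v$ is harmonic
off $E$. Thus $v=Pm$ for a positive measure $m$ on $E$, and $v\ge h$
gives $\|m\|\ge\langle T,1\rangle$.

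It remains to see that $v\in C^1$. Let $\omega$ be the modulus of
continuity of $\nabla h$. For $z\in\Rd$ and $0<\theta<1$, Taylor's
formula gives
\[
(1+\theta)h(x)\le\theta h(x+z)+h(x-\theta z)+2\theta|z|\,\omega(|z|).
\]
If we replace $h$ by $v$ on the right and divide by $1+\theta$, we obtain
a member of $\mathcal F$. So $v$ satisfies the same inequality as $h$,
and then so does $v_\delta$. Letting $\theta\to0$ in the inequality for
$v_\delta$, the terms of first order in $\theta$ yield
\[
D_x(y):=v_\delta(y)-v_\delta(x)-\nabla v_\delta(x)\cdot(y-x)
\ge-2r\,\omega(r),\qquad y\in B(x,r).
\]
The mean of $D_x$ over $B(x,r)$ is at most $0$, because $v_\delta$ is
superharmonic. Hence the mean of $|D_x|$ is at most $4r\omega(r)$. Given
$x'\ne x$, take $r=2|x-x'|$. The function $D_x-D_{x'}$ is affine, with
gradient $\nabla v_\delta(x')-\nabla v_\delta(x)$, and the mean of its
absolute value over $B(x,r/2)\subset B(x,r)\cap B(x',r)$ is at most
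$Cr\omega(r)$. Therefore
\[
|\nabla v_\delta(x)-\nabla v_\delta(x')|\le C\,\omega(2|x-x'|)
\]
uniformly in $\delta$, and $v\in C^1(\Rd)$ by the Arzel\`a--Ascoli
theorem.
\end{proof}

\subsection{The greatest Lipschitz minorant.}
For Lemma \ref{weak} we need the following estimate, which concerns
smooth densities only. It is proved in section 5.

\begin{lemma}\label{T1}
Let $\sigma\in C_c^\infty(\Rd)$ be non-negative, with
$|\nabla P\sigma|\le1$. Then, for $f\in L^2(\sigma\,dx)$,
\[
\int|\nabla P(f\sigma)|\,\sigma\,dx\le
C\Bigl(\int f^2\sigma\,dx\Bigr)^{1/2}\Bigl(\int\sigma\,dx\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{weak}]
Write $u=P\rho$ and $\Omega=\Omega(\rho)$, and consider the classical
infimal convolution
\[
w(x)=\inf_{y}\bigl(u(y)+|x-y|\bigr)=\inf_{z}\bigl(u(x+z)+|z|\bigr).
\]
The first expression shows that $w$ is Lipschitz with constant $1$, and
the second that it is superharmonic. We have $0\le w\le u$, and
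$\Omega=\{w<u\}$ is open because $u$ is lower semicontinuous. If $|x|$ is
large, then $u(x)\le1$ and $|\nabla u|\le1$ on $B(x,1)$, whence
$w(x)=u(x)$. Thus $w=P\nu$, where $\nu$ is a positive measure with
compact support and $\|\nu\|=\|\rho\|$.

If $x\in\Omega$, the first infimum is attained at some $y\ne x$, and
$w(x')\le w(x)-|x-x'|$ for $x'$ on the segment from $x$ to $y$. By
Rademacher's theorem,
\begin{equation}\label{eikonal}
|\nabla w|=1\quad\text{almost everywhere in }\Omega
\text{ with respect to }dx.
\end{equation}
Apply Lemma \ref{T1} with $\sigma=(m_\delta+\nu_\eta)/2$ and
$f=\nu_\eta/\sigma$ on $\{\sigma>0\}$. Since $0\le f\le2$ and
$P(f\sigma)=w_\eta$, we get
\[
\int|\nabla w_\eta|\,m_\delta\,dx\le
C\|\rho\|^{1/2}(\|\rho\|+\|m\|)^{1/2}.
\]
Letting $\eta\to0$ and using \eqref{eikonal}, we obtain the same bound
for $\int_\Omega m_\delta\,dx$. As $\Omega$ is open,
$m(\Omega)\le\liminf_{\delta\to0}\int_\Omega m_\delta\,dx$.
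\end{proof}

\section{Proof of Lemma \ref{T1}}

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_\sigma$ be the scalar
product and the norm of the real space $L^2(\sigma\,dx)$, and let
$\|\cdot\|_2$ be the norm of $L^2(dx)$. Fix a coordinate vector $e$,
write $\partial$ for the derivative in that direction, and set
\[
Gf=P(f\sigma),\qquad Rf=\partial P(f\sigma),\qquad
s=P\sigma,\qquad H=\partial s.
\]
Since $N$ and $\partial N$ are locally integrable, $G$ and $R$ are
bounded on $L^2(\sigma\,dx)$, with norms that may depend on $\sigma$. The
operator $G$ is symmetric and $R$ is antisymmetric. By duality, and
because $|H|\le1$, it suffices to prove that
\begin{equation}\label{goal}
|\langle Rf-Hf,g\rangle|\le
C\|f\|_\sigma\bigl(\|g\|_\sigma+\|H\|_\sigma\bigr)
\end{equation}
for all $g\in C^\infty(\Rd)$ with $|g|\le1$. We shall let $f$ and $g$
evolve under the heat equation $\sigma\,\partial_tU=\Delta U$ and
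differentiate the left hand side in time.

\subsection{The heat flow.}
We have $\langle Gf,f\rangle=\|\nabla P(f\sigma)\|_2^2$, so $G$ is
positive and injective. Hence $A=G^{-1}$ is self-adjoint, with spectrum
in $[\|G\|^{-1},\infty)$. An element $G\varphi$ of its domain will be
regarded as the function $P(\varphi\sigma)$ on all of $\Rd$. Let
$\mathcal D=\{P(\varphi\sigma):\varphi\in C^\infty(\Rd)\}$. A function
$U\in\mathcal D$ is smooth, $U=O(|x|^{2-d})$ and $\nabla U=O(|x|^{1-d})$
at infinity, and
\begin{equation}\label{green}
-\Delta U=\sigma AU,\qquad RAU=\partial U,\qquad
\langle AU,V\rangle=\int\nabla U\cdot\nabla V\,dx.
\end{equation}
Here $V$ is an element of $\mathcal D$ or a product of two such elements.
For $t>0$ define
\[
f_t=e^{-tA}f,\qquad F_t=tAf_t,\qquad g_t=e^{-tA}g,\qquad
K_t=(I+tA)^{-1}H.
\]
We claim that these four functions belong to $\mathcal D$ and that
\begin{equation}\label{max}
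|g_t|\le1\quad\text{and}\quad|K_t|\le1\quad\text{on }\Rd.
\end{equation}
The first three lie in the range of every power of $G$, and $G$ gains two
derivatives in the local Sobolev scale, so they are in $\mathcal D$.
Next, let $b$ be smooth with $|b|\le1$, and let $U=(I+tA)^{-1}b$. Then
$-t\Delta U=(b-U)\sigma$, so $U$ is smooth by elliptic regularity and
$U\in\mathcal D$. On the bounded open set $\{U>1\}$ the function $U$ is
subharmonic, so this set is empty. Likewise $U\ge-1$. The choice $b=H$
settles the claim for $K_t$. By iteration
$|(I+tA/n)^{-n}g|\le1$, and letting $n\to\infty$ we get $|g_t|\le1$ on
the support of $\sigma$. Outside that support $g_t$ is harmonic, and it
vanishes at infinity, so \eqref{max} follows.

We also have
\begin{equation}\label{square}
\begin{gathered}
\int_0^\infty\bigl(\|\nabla f_t\|_2^2+\|\nabla F_t\|_2^2
+t\|Af_t\|_\sigma^2\bigr)\,dt=\|f\|_\sigma^2,\\
\int_0^\infty\|\nabla K_t\|_2^2\,dt=\|H\|_\sigma^2,
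\end{gathered}
\end{equation}
and the first identity applies to $g$ as well. Indeed,
$\|\nabla U\|_2^2=\langle AU,U\rangle$, so by the spectral theorem it is
enough to note that, for $\lambda>0$,
\[
\int_0^\infty(\lambda+t^2\lambda^3+t\lambda^2)e^{-2t\lambda}\,dt=1
=\int_0^\infty\frac{\lambda\,dt}{(1+t\lambda)^2}.
\]

\subsection{Two integrations by parts.}
For $U,V\in\mathcal D$ put $\beta(U,V)=\langle\partial U+HAU,V\rangle$.
Rellich's identity reads
\[
\operatorname{div}\bigl(\partial U\,\nabla s+\partial s\,\nabla U
-(\nabla U\cdot\nabla s)\,e\bigr)
=\partial U\,\Delta s+\partial s\,\Delta U=-\sigma(\partial U+HAU).
\]
Multiply by $V$ and integrate by parts. Since $|\nabla s|\le1$, the
result is
\begin{equation}\label{rellich}
|\beta(U,V)|\le3\|\nabla U\|_2\|\nabla V\|_2.
\end{equation}

The function $\Phi(t)=\langle Rf_t-Hf_t,g_t\rangle$ tends to
$\langle Rf-Hf,g\rangle$ as $t\to0$ and to $0$ as $t\to\infty$. By
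\eqref{green} and the antisymmetry of $R$,
\begin{equation}\label{der}
\begin{split}
\Phi'(t)&=-\langle\partial f_t,g_t\rangle+\langle HAf_t,g_t\rangle
+\langle f_t,\partial g_t\rangle+\langle Hf_t,Ag_t\rangle\\
&=\beta(g_t,f_t)-\beta(f_t,g_t)+2\langle HAf_t,g_t\rangle.
\end{split}
\end{equation}
In the last term substitute $H=K_t+tAK_t$, which gives
\[
\langle HAf_t,g_t\rangle
=\langle Af_t,K_tg_t\rangle+\langle AK_t,F_tg_t\rangle.
\]
By \eqref{green},
\begin{align*}
\langle Af_t,K_tg_t\rangle
&=\int\nabla f_t\cdot(g_t\nabla K_t+K_t\nabla g_t)\,dx,\\
\langle AK_t,F_tg_t\rangle
&=\int\nabla F_t\cdot(g_t\nabla K_t-K_t\nabla g_t)\,dx
+\langle Ag_t,F_tK_t\rangle.
\end{align*}
Inserting these formulas in \eqref{der} and using \eqref{max} and
\eqref{rellich}, we find
\[
|\Phi'(t)|\le
8\bigl(\|\nabla f_t\|_2+\|\nabla F_t\|_2\bigr)
\bigl(\|\nabla g_t\|_2+\|\nabla K_t\|_2\bigr)
+2t\|Af_t\|_\sigma\|Ag_t\|_\sigma.
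\]
Integrate over $0<t<\infty$. The Cauchy--Schwarz inequality and
\eqref{square} give \eqref{goal}. This proves Lemma \ref{T1} and
completes the proof of Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{point}}

Take $a=0$. That (ii) implies (i) follows from Lemma \ref{cone} applied
to $u-\ell_p$.

For the other implications we split the measure as in \cite{CV}. Let
$\mu^r$ be the restriction of $\mu$ to $\{|y|\le r\}$, and let
$p_r=\nabla P(\mu-\mu^r)(0)$, which is a fixed non-zero multiple of the
integral in (iii). Suppose that $\mu(B(0,r))=o(r^{d-1})$. Summation over
dyadic annuli gives $P\mu^r(0)=o(r)$ and
$\int_{|y|>r}|y|^{-d}\,d\mu(y)=o(1/r)$. Thus $u(0)<\infty$, and Taylor's
formula for $P(\mu-\mu^r)$ yields
\begin{equation}\label{taylor}
u(x)-u(0)-p_r\cdot x=P\mu^r(x)+o(r),
\qquad\text{uniformly for }|x|\le r/2.
\end{equation}
Taking $r=2|x|$ and recalling that $P\mu^r\ge0$, we see that (iii)
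implies (ii).

Assume now (i), with gradient $p$, and set $D=u-u(0)-\ell_p$. The
Lebesgue measure of a bounded Borel set $S$ satisfies
$|S|\le C(\Capa S)^{d/(d-2)}$, because $P\chi_S\le C|S|^{2/d}$. Hence,
for some $\varepsilon(r)$ tending to $0$ with $r$,
\[
|\{x\in B(0,r):|D(x)|>tr\}|\le
Cr^d\min\bigl(1,(\varepsilon(r)/t)^{d/(d-2)}\bigr).
\]
Integrating in $t$, we find that the mean of $|D|$ over $B(0,r)$ is
$o(r)$. The mean of $N(\cdot-y)$ over the sphere $|x|=\varrho$ is
$c_d\max(\varrho,|y|)^{2-d}$. So the mean of $N(y)-N(\cdot-y)$ over
$B(0,r)$ is non-negative, and is at least $cr^{2-d}$ if $|y|\le r/2$.
Integration with respect to $\mu$ shows that the mean of $-D$ over
$B(0,r)$ is at least $cr^{2-d}\mu(B(0,r/2))$. Therefore
$\mu(B(0,r))=o(r^{d-1})$, and \eqref{taylor} gives
\[
(p_r-p)\cdot x=D(x)-P\mu^r(x)+o(r)
\]
almost everywhere on $B(0,r/2)$. The mean of $P\mu^r$ over this ball is
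at most $Cr^{2-d}\|\mu^r\|=o(r)$. Taking means of absolute values we
conclude that $r|p_r-p|=o(r)$, which is (iii).\qed

\begin{example}
Surface measure on the unit sphere violates the density condition in
(iii) at each point of the sphere, and its potential is smooth elsewhere.
So the exceptional set in Theorem \ref{main} can be a whole sphere. This
is the example of sharpness given in \cite{CV}.
\end{example}

\end{document}
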